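\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\numberwithin{equation}{section}

\begin{document}
\title[Fluctuations from a single derivative]{Lower bounds on fluctuations from a single derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee used couplings and Hellinger affinities to prove lower bounds on fluctuations for traveling salesman tours, minimal matchings, the Sherrington--Kirkpatrick model, first-passage percolation, random assignment and random determinants. This paper gives simpler proofs of these results, and of the perturbation theorem behind them. The method is to truncate the random variable and differentiate its mean once. Each application then comes down to a first-moment estimate. The same argument yields Elboim's small ball bound for passage times, and raises the lower bound on the planar shape fluctuation exponent from $1/8$ to $1/5$.
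\end{abstract}

\maketitle
\tableofcontents

\section{Theory}
\subsection{The problem and earlier proofs}
A large variance may be due to rare events, so it does not prevent a random variable from being concentrated. The following notion from \cite{chatterjee} does. We write $|I|$ for the length of an interval $I$.

\begin{defn}
Random variables $Z_n$ have fluctuations of order at least $\delta_n$ if there is $c>0$ such that, for all large $n$, every interval $I$ with $|I|\le c\delta_n$ satisfies $\pp(Z_n\notin I)\ge c$.
\end{defn}

Three approaches to such bounds are closest to this paper.
\begin{enumerate}
\item Chatterjee \cite{chatterjee} couples the inputs with perturbed inputs. He expands the Hellinger affinity of one input to second order, takes products, converts the result to a total variation bound, and shows that the coupled outputs are far apart. Bates and Chatterjee \cite{bc} adapt this scheme to general weights in growth models.
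\item Damron, Hanson, Houdr\'e and Xu \cite{dhhx} treat first-passage percolation by truncating the passage time and applying Sperner's theorem to a conditional expectation.
\item Elboim \cite{elboim} obtains a small ball bound for passage times from a continuous family of perturbations. His proof uses a Mermin--Wagner inequality and estimates over dyadic annuli that hold along the whole family.
\end{enumerate}

No theorem of \cite{chatterjee} is labeled as the main one. Its general result is a perturbation estimate (Theorem 1.7 and Corollary 1.8 there), from which it develops the lower bounds announced in its abstract (results 2.1--2.11 there). We prove all of these, and use no lemma of \cite{chatterjee}. The only outside input beyond textbook facts is the shape theorem of first-passage percolation with its rate of convergence. The rate is needed for Theorem \ref{curvthm} alone, and the earlier proofs of that theorem need it too.

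The simplification is that we never compare two outputs at a positive distance along a perturbation. One derivative, at the unperturbed configuration, is enough. Second-order expansions, product formulas for affinities and dyadic decompositions then drop out, as do the two special couplings built in \cite{chatterjee} for uniform tours and for assignments.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the fixed data of a problem, but not on $n$ or $I$.

\subsection{Lower bounds via differentiation}
Let $\Omega$ be $\rr^d$ or $(0,\infty)^d$. Let $X_1,\ldots,X_n$ be i.i.d.\ with density $e^{-V}$ on $\Omega$, where $V\in C^1(\Omega)$. Put
\[
s(x):=d-x\cdot\nabla V(x),\qquad J:=\ee\, s(X_1)^2,
\]
and assume that $J<\infty$.

This covers the classes $\cp(d)$ and $\cp^+(d)$ of \cite{chatterjee}, which correspond to the two choices of $\Omega$. In those classes $V$ is smooth, it and its derivatives are polynomially bounded and continuous up to the boundary, and $e^{-V}$ decays faster than every power. So the density is bounded, and $X_1$ and $\nabla V(X_1)$ have all moments.

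Fix real numbers $a_1,\ldots,a_n$, which we call rates, and define
\[
X^t:=(e^{-a_1t}X_1,\ldots,e^{-a_nt}X_n),\qquad \Lambda:=\Bigl(J\sum_{i=1}^n a_i^2\Bigr)^{1/2}.
\]

\begin{lmm}\label{meanlmm}
If a measurable function $G$ on $\Omega^n$ takes its values in an interval of length $l$, then $|\ee G(X^t)-\ee G(X^0)|\le \Lambda l t/2$ for all $t\ge0$.
\end{lmm}
\begin{proof}
The density of $X^t$ is $p_t(x)=\prod_i\exp(da_it-V(e^{a_it}x_i))$, and
\begin{equation}\label{score}
\partial_t p_t(x)=p_t(x)\sum_i a_i s(e^{a_it}x_i).
\end{equation}
Let $S:=\sum_i a_is(X_i)$. Since $\int|\partial_tp_t|\,dx=\ee|S|<\infty$, Fubini's theorem gives
\[
\ee G(X^t)-\ee G(X^0)=\int_0^t\ee[G(X^u)S]\,du.
\]
The case $G=1$, $n=1$, $a_1=1$ shows that $\ee\, s(X_1)=0$. Hence $\ee S^2=\Lambda^2$ by independence. Now subtract a constant from $G$ so that $|G|\le l/2$, and use $\ee|S|\le\Lambda$.
\end{proof}

The following inequality is our main tool.

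\begin{thm}\label{mainthm}
Let $F:\Omega^n\to[-\infty,\infty)$ be measurable, and put $Z_t:=F(X^t)$ and $Z:=Z_0$. Suppose that $Z_t\le Z$ for all $t>0$. Let $D\ge0$ be a random variable such that
\[
\liminf_{t\downarrow0}\frac{Z-Z_t}{t}\ge D\quad\text{whenever $Z$ is finite.}
\]
Then for every bounded interval $I$ and every $m>0$,
\begin{gather}
\ee\bigl[D1_{\{Z\in I\}}\bigr]\le\frac{\Lambda|I|}{2},\label{main1}\\
\pp(Z\notin I)\ge\ee\min\Bigl\{\frac Dm,1\Bigr\}-\frac{\Lambda|I|}{2m}.\label{main2}
\end{gather}
Thus, if $\ee\min\{D/m,1\}\ge c$ along a sequence of such problems, then $Z$ has fluctuations of order at least $m/\Lambda$.
\end{thm}
\begin{proof}
After an arbitrarily small enlargement we may assume that $I=(u,v]$. Let $\phi(z):=\min\{\max\{z,u\},v\}$ be the truncation to $[u,v]$. The difference $\phi(Z)-\phi(Z_t)$ is nonnegative, and equals $\min\{Z-Z_t,Z-u\}$ when $Z\in I$. By Fatou's lemma and Lemma \ref{meanlmm},
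\[
\ee\bigl[D1_{\{Z\in I\}}\bigr]\le\liminf_{t\downarrow0}\frac{\ee\phi(Z)-\ee\phi(Z_t)}{t}\le\frac{\Lambda|I|}{2}.
\]
For \eqref{main2}, note that $\min\{D/m,1\}\le 1_{\{Z\notin I\}}+(D/m)1_{\{Z\in I\}}$.
\end{proof}

All rates below are equal to $1$ unless we say otherwise.

\subsection{A simple example}
Let $Z$ be a sum of $n$ independent standard exponential variables. Here $s(x)=1-x$, $J=1$ and $D=Z$. So \eqref{main1} says that the density $f$ of $Z$ satisfies $zf(z)\le\sqrt n/2$. By Stirling's formula $nf(n)\sim\sqrt{n/(2\pi)}$, so only a constant factor is lost.

\subsection{Hellinger affinity and total variation distance}
Our applications do not need the perturbation estimate \cite[Theorem 1.7 and Corollary 1.8]{chatterjee}. It does, however, follow at once from \eqref{score}, with explicit constants. The argument is the classical comparison of Hellinger distance with Fisher information \cite{ih}. Recall that two densities $p$ and $q$ have Hellinger affinity $\rho=\int\sqrt{pq}$.

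\begin{cor}
Let $\ep_1,\ldots,\ep_n\in(-1/2,1/2)$. The laws of $X_1$ and $X_1/(1+\ep_1)$ have Hellinger affinity at least $1-J\ep_1^2/2$. The laws of $(X_i)_{i\le n}$ and $(X_i/(1+\ep_i))_{i\le n}$ are within total variation distance $(J\sum_i\ep_i^2)^{1/2}$.
\end{cor}
\begin{proof}
Take $a_i=\log(1+\ep_i)$, so that $|a_i|\le2|\ep_i|$. The second claim is Lemma \ref{meanlmm} for indicator functions at $t=1$. For the first, take $n=1$. By \eqref{score}, $\|\partial_t\sqrt{p_t}\|_2=\Lambda/2$ for all $t$. Minkowski's inequality then gives
\[
1-\rho=\tfrac12\|\sqrt{p_1}-\sqrt{p_0}\|_2^2\le\Lambda^2/8\le J\ep_1^2/2.\qedhere
\]
\end{proof}

\subsection{Connection with the Wegner estimate}
The ingredients of Theorem \ref{mainthm} are old. Lemma \ref{meanlmm} is the computation behind the Cram\'er--Rao inequality. Bounding the mass of an interval by differentiating a monotone cutoff with respect to the disorder is the idea of Wegner's estimate for random operators \cite{wegner}, and dilations were used for that purpose in \cite{klopp, hk}. Truncation appears in \cite{dhhx}, and continuous perturbation in \cite{elboim}. Our choices of rates follow \cite{chatterjee}. What this paper adds is the observation that the infinitesimal argument suffices for these problems, together with the shorter arguments for the individual models below.

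\section{Applications}
\subsection{Traveling salesman and minimal matching}
Call a function $f$ homogeneous of degree $r$ if $f(\lambda x)=\lambda^rf(x)$ for all $\lambda>0$. The next two statements are \cite[Theorem 2.1 and Corollary 2.2]{chatterjee}.

\begin{thm}\label{homthm}
Let $X_1,X_2,\ldots$ be i.i.d.\ with density in $\cp(d)$ or $\cp^+(d)$. Let $L_n=f_n(X_1,\ldots,X_n)$, where $f_n$ is real-valued, measurable and homogeneous of a fixed degree $r>0$. If $t_n>0$ and $\liminf\pp(L_n\ge t_n)>0$, then $L_n$ has fluctuations of order at least $t_n/\sqrt n$.
\end{thm}
\begin{proof}
Apply Theorem \ref{mainthm} to $Z=\max\{L_n,0\}$, with $D=rZ$, $m=rt_n$ and $\Lambda=\sqrt{Jn}$. The bound passes to $L_n$, since taking positive parts does not lengthen an interval.
\end{proof}

\begin{cor}
For such points and $d\ge2$, the lengths of the shortest tour and of the minimal matching have fluctuations of order at least $n^{1/2-1/d}$.
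\end{cor}
\begin{proof}
Both lengths are at least $\frac12\sum_iR_i$, where $R_i$ is the distance from $X_i$ to the nearest other point. The density is bounded, so $\pp(R_i<\delta n^{-1/d})\le C\delta^d\le1/4$ for a small fixed $\delta$. By Markov's inequality, with probability at least $1/2$, at least half of the $R_i$ are $\ge\delta n^{-1/d}$. Take $t_n=\delta n^{1-1/d}/4$ in Theorem \ref{homthm}.
\end{proof}

Theorem \ref{mainthm} does not apply to the uniform law on a cube. For that law the next result is due to Rhee \cite{rhee} when $d=2$, and is \cite[Theorem 2.3]{chatterjee} in general. Chatterjee's proof relocates about $\sqrt n$ points at once by Rhee's coupling, and he leaves open whether something simpler works. We keep Rhee's geometric idea, that a typical point is expensive while a point with a close neighbor is cheap. But we delete just one point. The role of $S$ in Lemma \ref{meanlmm} is played by a count of close pairs.

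\begin{thm}\label{tspthm}
Let $d\ge2$. The length $L$ of the shortest tour through $n$ independent uniform points in $[0,1]^d$ has fluctuations of order at least $n^{1/2-1/d}$.
\end{thm}
\begin{proof}
Let $n\ge4$ and $h:=n^{-1/d}$. Let $L'$ be the optimal length for $X_2,\ldots,X_n$. By the triangle inequality,
\begin{equation}\label{insert}
0\le L-L'\le2|X_1-X_2|.
\end{equation}
Among any $j\ge2$ points of the cube, two are within distance $Cj^{-1/d}$, by the pigeonhole principle. Removing points one at a time therefore gives $L\le Cnh$.

We first find a constant $\gamma>0$ such that
\begin{equation}\label{saving}
\pp(L-L'\le\gamma h)\le1/4.
\end{equation}
Let $X_1+hu$ and $X_1+hw$ be the neighbors of $X_1$ in a uniformly chosen optimal tour. Skipping $X_1$ shows that $L-L'\ge h(|u|+|w|-|u-w|)$. By symmetry, $\ee(|u|+|w|)=2\ee L/(nh)\le C$. So we can fix $K$ with $\pp(|u|+|w|>K)\le1/8$. Put
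\[
R_\gamma:=\{(y,z)\in\rr^{2d}:|y|+|z|\le K,\ |y|+|z|-|y-z|\le\gamma\}.
\]
For distinct $i,j\ge2$, the vector $h^{-1}(X_i-X_1,X_j-X_1)$ has density at most $h^{2d}=n^{-2}$. A union bound gives $\pp((u,w)\in R_\gamma)\le\mathrm{Vol}(R_\gamma)$. As $\gamma\downarrow0$, the bounded sets $R_\gamma$ decrease to a set of linearly dependent pairs, which is null because $d\ge2$. This proves \eqref{saving}.

Let $\delta:=\gamma h$ and $I=[a,b]$, and let $\phi$ be the truncation to $[a-\delta,b]$. Then $\phi(L)-\phi(L')$ is nonnegative, and is at least $\delta$ if $L\in I$ and $L-L'>\delta$. Hence
\begin{equation}\label{tsplow}
\ee\phi(L)-\ee\phi(L')\ge\delta\bigl(\pp(L\in I)-1/4\bigr).
\end{equation}

Cut the cube into $k^d$ equal subcubes, where $k:=\lceil8\sqrt d/\delta\rceil$. Let $A_{ij}$ be the event that $X_i$ and $X_j$ lie in the same subcube, and let $N:=\sum_{i<j}1_{A_{ij}}$. These events are pairwise independent, so $\var(N)\le\mu$, where $\mu:=\ee N=\binom n2k^{-d}\ge cn$. By symmetry and the Cauchy--Schwarz inequality,
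\[
\ee\phi(L)-\ee[\phi(L)\mid A_{12}]=-\frac{\cov(\phi(L),N)}{\mu}\le\frac{|I|+\delta}{\sqrt\mu}.
\]
The event $A_{12}$ is independent of $(X_2,\ldots,X_n)$, and on it $L-L'\le\delta/4$ by \eqref{insert}. Thus $\ee[\phi(L)\mid A_{12}]\le\ee\phi(L')+\delta/4$. Comparing with \eqref{tsplow}, we get
\[
\pp(L\in I)\le\frac12+\frac{|I|+\delta}{\delta\sqrt\mu}\le\frac12+\frac{C|I|}{n^{1/2-1/d}}+\frac C{\sqrt n}.\qedhere
\]
\end{proof}

For $d=2$, a recent preprint of Su \cite{su} obtains a central limit theorem for $L$ by a much longer argument.

\subsection{Free energy of the Sherrington--Kirkpatrick model}
Let $(g_{ij})_{i<j\le n}$ be independent standard Gaussian variables. For $\sigma\in\{-1,1\}^n$ let $H(\sigma):=n^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$. The free energy and the ground state energy at zero field are
\[
F_n(\beta):=\log\sum_\sigma e^{\beta H(\sigma)},\qquad G_n:=\max_\sigma H(\sigma).
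\]
The following is \cite[Theorems 2.4 and 2.5]{chatterjee}; the value $\beta=0$ must be excluded because $F_n(0)$ is constant. The proofs there use the existence of the thermodynamic limits, which we avoid. See \cite{al} for recent work on these fluctuations.

\begin{thm}
For every $\beta>0$, $F_n(\beta)$ has fluctuations of order at least $1$. So does $G_n$.
\end{thm}
\begin{proof}
Here $J=2$, so $\Lambda\le n$. The function $F_n$ is convex with $F_n'(0)=0$, hence nondecreasing on $[0,\infty)$. For $Z=F_n(\beta)$ we have $Z_t=F_n(e^{-t}\beta)$, and we may take
\[
D=\beta F_n'(\beta)\ge F_n(\beta)-F_n(0).
\]
Let $Q_j$ be the uniform average of $\exp(\beta n^{-1/2}\sum_{i<k\le j}g_{ik}\sigma_i\sigma_k)$ over the first $j$ spins, and let $\langle\cdot\rangle_j$ be the corresponding Gibbs average. Put
\[
h_j:=\frac1{\sqrt n}\sum_{i\le j}g_{i,j+1}\sigma_i,\qquad U:=\frac1n\sum_{j=1}^{n-1}\langle1_{\{|h_j|\ge1\}}\rangle_j\in[0,1].
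\]
Then $Q_1=1$ and $Q_{j+1}/Q_j=\langle\cosh\beta h_j\rangle_j$. By Jensen's inequality,
\[
F_n(\beta)-F_n(0)=\log Q_n\ge\sum_{j=1}^{n-1}\langle\log\cosh\beta h_j\rangle_j\ge nU\log\cosh\beta.
\]
For fixed $\sigma$, the variable $h_j$ is $N(0,j/n)$ and is independent of the Gibbs weights in $\langle\cdot\rangle_j$. The terms with $j\ge n/2$ therefore give $\ee U\ge c$. Apply Theorem \ref{mainthm} with $m=n\log\cosh\beta$.

For $Z=G_n$, take $D=G_n\ge F_n(1)-F_n(0)$ and use the same estimate.
\end{proof}

\subsection{First-passage percolation}
Give the edges of $\zz^2$ i.i.d.\ weights $\omega_e$ with density in $\cp^+(1)$. Let $T(x,y)$ be the infimum of the total weights of paths from $x$ to $y$.

Since $\omega_e>0$ almost surely, we can fix $b>0$ with $\ee\, e^{1-\omega_e/b}\le1/8$. Markov's inequality and a union bound over at most $4^r$ paths give
\begin{equation}\label{paths}
\pp(\text{some self-avoiding $r$-step path from $0$ has weight}\le br)\le2^{-r}.
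\end{equation}
In particular, by the Borel--Cantelli lemma, $Z=T(0,y)$ is almost surely attained by a self-avoiding path $\gamma$, called a geodesic.

Take rates $a_e\ge0$, only finitely many of them nonzero. Then $Z_t\le\sum_{e\in\gamma}e^{-a_et}\omega_e$. We apply Theorem \ref{mainthm} conditionally on the weights of rate zero and then average. This shows that its conclusions hold with
\begin{equation}\label{fppD}
D=\sum_{e\in\gamma}a_e\omega_e.
\end{equation}

Fluctuations of order at least $\sqrt{\log n}$ were found by Pemantle and Peres \cite{pp} for exponential weights, and the corresponding variance bound by Newman and Piza \cite{np}. By translation invariance, the next result contains \cite[Theorem 2.6]{chatterjee}.

\begin{thm}\label{logthm}
If $\|y\|_1=n\ge2$, then for every interval $I$,
\[
\pp(T(0,y)\in I)\le\frac{C|I|}{\sqrt{\log n}}+2^{1-\sqrt n}.
\]
\end{thm}
\begin{proof}
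Let $k(e)$ be the graph distance from $0$ to the nearer endpoint of $e$. Take $a_e=1/(k(e)+1)$ if $k(e)<n$, and $a_e=0$ otherwise. At most $C(k+1)$ edges have $k(e)=k$, so $\Lambda^2\le C\log n$.

Let $e_1,e_2,\ldots$ be the successive edges of $\gamma$, and let $W_r:=\omega_{e_1}+\cdots+\omega_{e_r}$. For $i\le n$ we have $a_{e_i}\ge1/i\ge\sum_{r=i}^n1/(r(r+1))$. Hence, by \eqref{paths}, outside an event of probability at most $2^{1-\sqrt n}$,
\[
D\ge\sum_{r=1}^n\frac{W_r}{r(r+1)}\ge\sum_{\sqrt n\le r\le n}\frac b{r+1}\ge c\log n.
\]
Use \eqref{main2} with $m=c\log n$.
\end{proof}

The proof extends to every absolutely continuous weight law, which gives the theorem of Elboim \cite{elboim} in full. Like him, we use a quantile transform. Let $G$ be the distribution function of the weights. Write $\omega_e=q(X_e)$, where the $X_e$ are independent standard exponentials, $q$ is nondecreasing and $G(q(x))=1-e^{-x}$. Almost surely $q$ is differentiable at $X_e$ and $G$ is differentiable at $\omega_e$, so the chain rule gives $\xi_e:=X_eq'(X_e)>0$. Dilating the $X_e$ yields \eqref{fppD} with $\xi_e$ in place of $\omega_e$. The bound \eqref{paths} holds for the $\xi_e$ too, with a different $b$, and the rest is unchanged.

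We turn to polynomial bounds. For $x\in\zz^2$ put $T_x:=T(0,x)$. Extend $T_x$ to $\rr^2$ so that on each lattice square it lies between its smallest and largest corner values, as the harmonic extension in \cite{chatterjee} does. Let $B(t):=\{x:T_x\le t\}$. By the shape theorem \cite{cd}, $B(t)/t$ converges to the unit ball $B_0$ of a norm $g$. A unit vector $x$ is a \emph{direction of curvature} if some Euclidean disk contains $B_0$ and has $x/g(x)$ on its boundary. A point of $B_0$ farthest from the origin gives one such direction.

The exponent $\chi'$ of \cite{np} is the infimum of those $\kappa$ for which, almost surely,
\begin{equation}\label{shape}
(t-t^\kappa)B_0\subseteq B(t)\subseteq(t+t^\kappa)B_0\quad\text{for all large }t.
\end{equation}
Suppose that $0<\kappa<1$ and that these inclusions hold, at least for lattice points. Taking $t=g(y)\pm2g(y)^\kappa$ gives $|T_y-g(y)|\le2g(y)^\kappa$ for all large $y\in\zz^2$. Therefore
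\begin{equation}\label{Kdef}
K:=\sup_{y\in\zz^2\setminus\{0\}}\frac{|T_y-g(y)|}{g(y)^\kappa}<\infty\quad\text{almost surely.}
\end{equation}
The geometry in the next lemma is that of Newman and Piza \cite{np}. Theorem \ref{mainthm} takes the place of their variance inequality.

\begin{lmm}\label{curvlmm}
Suppose that \eqref{Kdef} holds for some $\kappa\in(0,1)$, and let $x$ be a direction of curvature. Then $T_{nx}$ has fluctuations of order at least $n^{(1-\kappa)/4}$.
\end{lmm}
\begin{proof}
Let $z:=x/g(x)$, and let $z-\nu$ be the center of the disk. Every $w\in B_0$ satisfies $|w-z|^2\le2\nu\cdot(z-w)$. Taking $w=0$ shows that $\nu\cdot z>0$. Put $\ell(y):=(\nu\cdot y)/(\nu\cdot z)$. Taking $w=y/g(y)$ gives
\begin{equation}\label{curv}
|y-g(y)z|^2\le Cg(y)\bigl(g(y)-\ell(y)\bigr).
\end{equation}
In particular $\ell\le g$. Also $\ell(nx)=g(nx)$.

Let $y_n$ be a corner of a lattice square containing $nx$. Then $|T_{nx}-T_{y_n}|$ is at most a sum of four weights, so it suffices to treat $T_{y_n}$. Define $K_n$ like $K$, with $y_n$ as the origin. It has the same law as $K$, so we can fix $M$ such that $E_n:=\{K\le M,\ K_n\le M\}$ has probability at least $1/2$ for all $n$.

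On $E_n$, for large $n$, we have $cn\le T_{y_n}\le\ell(y_n)+Cn^\kappa$. A vertex $y$ of the geodesic satisfies $T(0,y)+T(y,y_n)=T_{y_n}$. As $\kappa<1$, this first gives $g(y),g(y_n-y)\le Cn$, and then
\[
g(y)-\ell(y)\le g(y)+g(y_n-y)-\ell(y_n)\le Cn^\kappa.
\]
By \eqref{curv}, the geodesic stays within distance $Cn^{(1+\kappa)/2}$ of the segment from $0$ to $Cnz$. This deterministic region contains at most $Cn^{(3+\kappa)/2}$ edges. Give them rate $1$, and all other edges rate $0$. Then $\Lambda\le Cn^{(3+\kappa)/4}$, and $D=T_{y_n}\ge cn$ on $E_n$. Use \eqref{main2} with $m=cn$.
\end{proof}

The first consequence is \cite[Theorem 2.7]{chatterjee}.

\begin{thm}\label{curvthm}
If $x$ is a direction of curvature and $\ep>0$, then $T_{nx}$ has fluctuations of order at least $n^{1/8-\ep}$.
\end{thm}
\begin{proof}
As in \cite{bc}, we use Alexander's rate of convergence \cite{alexander} in the form proved by Damron and Kubota \cite[Theorem 1.2]{dk}. Let $\tilde B(t)$ be the union of the unit squares centered at the points of $B(t)\cap\zz^2$. If $\pp(\omega_e=0)<1/2$ and $\ee\,\omega_e^2<\infty$, their theorem gives, almost surely for all large $t$,
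\[
\bigl(t-C\sqrt t(\log t)^4\bigr)B_0\subseteq\tilde B(t)\subseteq\bigl(t+C\sqrt{t\log t}\bigr)B_0.
\]
So \eqref{Kdef} holds for every $\kappa\in(1/2,1)$. Apply Lemma \ref{curvlmm} with such a $\kappa\le1/2+4\ep$.
\end{proof}

The second consequence improves the bound $\chi'\ge1/8$ of \cite[Theorem 2.8]{chatterjee}, and needs no rate of convergence. Newman and Piza \cite{np} obtained the value $1/5$ for the maximum of $\chi'$ and a variance exponent.

\begin{thm}
$\chi'\ge1/5$.
\end{thm}
\begin{proof}
Otherwise \eqref{shape}, and hence \eqref{Kdef}, holds for some $\kappa\in(0,1/5)$. Then $n^{-\kappa}(T_{nx}-g(nx))$ is tight for every unit vector $x$. Since $\kappa<(1-\kappa)/4$, this contradicts Lemma \ref{curvlmm}.
\end{proof}

\subsection{The random assignment problem}
Let $(w_{ij})_{i,j\le n}$ be i.i.d.\ costs, and let $C_n:=\min_\pi\sum_iw_{i\pi(i)}$, where $\pi$ runs over permutations. The following is \cite[Theorem 2.9]{chatterjee}. The proof there perturbs costs below $1/n$ more strongly than the others, and needs a fresh Hellinger computation. We get the same effect from a change of variables. (For uniform costs, which lie outside $\cp^+(1)$, see the recent central limit theorem of Mordant \cite{mordant}.)

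\begin{thm}
If the costs have a density $e^{-V}\in\cp^+(1)$, then $C_n$ has fluctuations of order at least $n^{-1/2}$.
\end{thm}
\begin{proof}
Regard $C_n$ as a function of the variables $X_{ij}:=e^{nw_{ij}}-1$. Their density at $x=e^{nw}-1$ is $e^{-V(w)}/(n(1+x))$, and for this density
\[
s(x)=e^{-nw}-n^{-1}(1-e^{-nw})V'(w).
\]
Let $M:=\sup e^{-V}$. Then $J\le M/n+2n^{-2}\,\ee V'(w_{11})^2\le C/n$. There are $n^2$ variables, so $\Lambda\le C\sqrt n$.

Replacing $X_{ij}$ by $e^{-t}X_{ij}$ lowers $w_{ij}$, with initial speed $(1-e^{-nw_{ij}})/n$. If $\pi$ is optimal at $t=0$, we may therefore take
\[
D=\frac1n\sum_{i=1}^n\bigl(1-e^{-nw_{i\pi(i)}}\bigr)\in[0,1].
\]
For $n>2M$, all costs in a given row exceed $1/n$ with probability at least $(1-M/n)^n\ge c$. Hence $\ee D\ge c$. Use \eqref{main2} with $m=1$.
\end{proof}

\subsection{Determinants of random matrices}
The last two statements contain \cite[Theorem 2.10 and Corollary 2.11]{chatterjee}. We set $\log0=-\infty$.

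\begin{thm}\label{detthm}
Let $X_1,\ldots,X_n$ be i.i.d.\ with density in $\cp(1)$ or $\cp^+(1)$. Let $M$ be an $N\times N$ matrix that is a measurable function of these variables, homogeneous of degree $r>0$. Then for every bounded interval $I$,
\[
\pp(\log|\det M|\in I)\le\frac{\sqrt{Jn}\,|I|}{2rN}.
\]
So for fixed $r$, $\log|\det M|$ has fluctuations of order at least $N/\sqrt n$.
\end{thm}
\begin{proof}
For $Z=\log|\det M|$ we have $Z_t=Z-rNt$. Use \eqref{main1} with $D=rN$.
\end{proof}

\begin{cor}
Let $W$ be the sample covariance matrix of $n$ vectors in $\rr^p$ whose $np$ coordinates are i.i.d.\ with a fixed density in $\cp(1)$. Then, however $p\le n$ varies with $n$, $\log\det W$ has fluctuations of order at least $\sqrt{p/n}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{detthm} with $np$ variables, $N=p$ and $r=2$.
\end{proof}

\section{Open problems}
The arguments above leave the following questions.
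\begin{enumerate}
\item Differentiation does not see atoms. Is there a proof as short as that of Theorem \ref{logthm} for the discrete weights treated in \cite{bc, dhhx}?
\item Can the pair count in Theorem \ref{tspthm} be adapted to minimal matchings of uniform points in all dimensions $d\ge2$? The obstacle is that the lower bound in \eqref{insert} has no direct analogue. Feng \cite{feng} proves a variance upper bound of the expected order, and Su \cite{su} treats $d=2$.
\item Can Theorem \ref{curvthm} be proved without a rate of convergence in the shape theorem?
\end{enumerate}

\end{document}
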